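\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Equations of degree $d+1$ for the Chow variety]{The irreducible $GL(V)$-modules of equations of degree $d+1$ for the Chow variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brill's equations for the variety of products of $d$ linear forms have degree $d+1$. Guan showed that they span at most $d-1$ irreducible modules, each with three rows. For all large $d$, I determine exactly which modules with at most three rows occur among the equations of degree $d+1$. There are about $d^4/12$ of them. I also prove that a single summand of Brill's equations defines the variety as a set, and that for $d\ge5$ all the summands together do not define it as a scheme.
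\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $V$ be a complex vector space of dimension $n\ge3$, and let $d\ge2$. The \emph{Chow variety} $Ch_d(V)\subset\mathbb{P}S^dV$ consists of the products of $d$ linear forms. Write $I_k\subset S^k(S^dV^*)$ for the degree $k$ part of its ideal. Brill found elements of $I_{d+1}$ whose common zero set is $Ch_d(V)$ (see \cite{Briand,GKZ}). Guan \cite{Guan} proved that they span
\begin{equation}\label{guan}
\bigoplus_{j=2}^dS_{(d^2-j,d,j)}V^*,
\end{equation}
where the summand $j=3$ is omitted if $d=3$. This raises the question of which other modules occur in $I_{d+1}$.

By a theorem of Hadamard, $I_k$ is the kernel of the Foulkes--Howe map $S^k(S^dV^*)\to S^d(S^kV^*)$. For $d\le4$ this map is onto when $k=d+1$, which determines $I_{d+1}$ (see \cite[\S2]{Guan2}). In general it is onto for large $k$ \cite{Brion}, and a recent preprint \cite{OAI} gives the bound $k\ge d(d-1)$, but it is not onto for $k=d=5$ \cite{MN}. The closest work to the present article, besides \cite{Guan}, is that of D\"orfler, Ikenmeyer and Panova \cite{DIP}. They compare the multiplicities in the source and the target for partitions $(\lambda_1,\lambda_2,2)$, and this yields equations of those types. It is also known that the ideal generated by Brill's equations is not radical when $n>d\ge3$ (see \cite{RSW}, and \cite{DP} for a related local equation).

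\subsection{Results}
For a partition $\lambda$ of $d(d+1)$ with at most $n$ rows, let $m_\lambda$ be the multiplicity of $S_\lambda V^*$ in $I_{d+1}$.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a partition of $d(d+1)$. Then $m_\lambda>0$ if and only if
\begin{equation}\label{cond}
\begin{gathered}
\lambda_3\ge2,\qquad \lambda_1-\lambda_2\le(d+1)(d-2),\\
(\lambda_2,\lambda_3)\ne(d+1,2),\qquad (\lambda_2,\lambda_3)\ne\bigl(\tfrac{2d}3+1,\tfrac{2d}3+1\bigr).
\end{gathered}
\end{equation}
For every $d\ge2$, the conditions \eqref{cond} are necessary, and they are sufficient if $\lambda_2\le d$ or $\lambda_1-\lambda_2\ge25d$.
\end{theorem}

For ternary forms of large degree this is the complete list of irreducible modules in $I_{d+1}$. The partitions in \eqref{guan} are exactly those on the list with $\lambda_2=d$. Guan's exception for $d=3$ is the first in a series, with one member for each multiple of $3$.

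The next theorem allows any number of rows.

\begin{theorem}\label{rows}
\textup{(a)} If $\lambda_1-\lambda_2>(d+1)(d-2)$, then $m_\lambda=0$. If $\lambda_1-\lambda_2=(d+1)(d-2)$, then $m_\lambda=1$ when $\lambda_3,\dots,\lambda_n$ are all even and not all zero, and $m_\lambda=0$ otherwise.

\textup{(b)} There is a constant $C=C(n)$ such that $m_\lambda>0$ whenever
\[
Cd\le\lambda_1-\lambda_2\le d^2-d-C,\qquad \lambda_j-\lambda_{j+1}\ge C\quad(2\le j\le n),
\]
where $\lambda_{n+1}=0$. Thus for fixed $n$, all but a fraction $O(1/d)$ of the partitions occur.
\end{theorem}

Call the modules of multiplicity one in (a) \emph{extremal}. Just one summand of \eqref{guan} is extremal, namely the one with $j=2$.

\begin{theorem}\label{zeros}
\textup{(a)} The common zero set of the single summand $S_{(d^2-2,d,2)}V^*$ of Brill's equations is $Ch_d(V)$.

\textup{(b)} A submodule of $I_{d+1}$ that defines $Ch_d(V)$ as a scheme contains every extremal module. In particular, Brill's equations define a non-reduced scheme if $d\ge5$, and also if $d\ge3$ and $n\ge4$.
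\end{theorem}

\begin{remark}
I have not computed $d_0$. Some lower bound on $d$ is needed: for ternary cubics $I_4=S_{(7,3,2)}V^*$, although $(4,4,4)$ satisfies \eqref{cond}. I do not determine the positive multiplicities outside the extremal case, nor whether $I_{d+1}$ defines $Ch_d(V)$ as a scheme.
\end{remark}

\subsection{Overview of method}
The conditions \eqref{cond} are shown to be necessary by passing to high degree, where the Foulkes--Howe map is onto. To produce equations, I start from highest weight vectors that vanish only on a hyperplane section of $Ch_d(V)$. Such a vector can be corrected to an equation, unless the Foulkes--Howe map has a kernel in degree $d$. In that case the kernel supplies an equation of the same weight, so the rank of the map is never needed. Vectors of this kind can be multiplied, which covers all $\lambda$ except those with $\lambda_1-\lambda_2=O(d)$. For these I estimate characters.

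\subsection{Organization}
\S\ref{prelim} collects facts on plethysm and Brill's equations. \S\ref{absent} excludes modules, \S\ref{construct} constructs equations, and \S\ref{wall} treats the remaining partitions. The theorems are proved in \S\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{The Foulkes--Howe map}
Let $p_\lambda(k,l)$ be the multiplicity of $S_\lambda V^*$ in $S^k(S^lV^*)$, taken to be $0$ if $\lambda$ is not a partition. The Foulkes--Howe map $FH_k$ sends $P\in S^k(S^dV^*)$ to the function $P(\ell_1\cdots\ell_d)$ of $\ell_1,\dots,\ell_d\in V$. Its kernel is $I_k$, so
\begin{equation}\label{count}
m_\lambda\ge p_\lambda(d+1,d)-p_\lambda(d,d+1).
\end{equation}
I use Brion's theorem \cite{Brion}: for fixed $d$ and $V$, the map $FH_k$ is onto $S^d(S^kV^*)$ for all large $k$.

\subsection{Highest weight vectors}
Fix a basis $x_0,\dots,x_{n-1}$ of $V$ and write
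\[
f=\sum_\alpha c_\alpha\, x_0^{d-|\alpha|}x_1^{\alpha_1}\cdots x_{n-1}^{\alpha_{n-1}}.
\]
Give $c_\alpha$ the weight $(d-|\alpha|,\alpha)$. A highest weight vector is a nonzero weight vector in $\CC[c_\alpha]$ that is invariant under the substitutions $x_i\mapsto x_i+tx_j$ for $i<j$. It has \emph{type} $(k;\mu)$ if it has degree $k$ and weight $(kd-|\mu|,\mu)$. It is \emph{primitive} if it is not divisible by $c_0$, the coefficient of $x_0^d$. Types add under multiplication, and products of primitive vectors are primitive.

Put $w(\mu)=\mu_1+|\mu|$. For a partition $\lambda=(\lambda_1,\mu)$ of $d(d+1)$,
\begin{equation}\label{order}
\lambda_1-\lambda_2=d^2+d-w(\mu)=(d+1)(d-2)-\bigl(w(\mu)-2d-2\bigr).
\end{equation}

\subsection{Stable plethysm coefficients}
Let $h_j$ and $s_\mu$ be the complete symmetric functions and the Schur functions in variables $t_1,t_2,\dots$, and let brackets denote plethysm. Define
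\[
E=\prod_j(1-t_j),\qquad H_k=h_k[h_1+h_2+\cdots],\qquad N_k(\mu)=\langle EH_k,s_\mu\rangle .
\]
The following lemma is a form of the known stability of plethysm coefficients \cite{BP,Brion,Manivel}.

\begin{lemma}\label{stable}
Let $k\ge1$. If $\mu_1\le\max(l,kl/n)$, then
\begin{equation}\label{weyl}
p_{(kl-|\mu|,\mu)}(k,l)=\langle E\,h_k[1+h_1+\dots+h_l],s_\mu\rangle .
\end{equation}
If $\mu_1\le l$, this equals $\sum_{i\le k}N_i(\mu)$. In particular, for $\mu_1\le d$ and $k\ge2$, a primitive vector of type $(k;\mu)$ exists if and only if $N_k(\mu)>0$.
\end{lemma}

\begin{proof}
Expanding the numerator of the Weyl character formula along a row gives
\[
E\cdot s_\lambda(1,t)=\sum_j(-1)^{j-1}s_{(\lambda_1+1,\dots,\lambda_{j-1}+1,\lambda_{j+1},\dots)}(t).
\]
Every constituent of $S^k(S^lV^*)$ has $\lambda_1\ge\max(l,kl/n)$, so only $j=1$ contributes to $s_\mu$. This proves \eqref{weyl}. A multiple of $h_j$ with $j>\mu_1$ does not involve $s_\mu$, which gives the second statement. The third follows by comparing degrees $k$ and $k-1$.
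\end{proof}

\begin{lemma}\label{values}
\textup{(a)} If $w(\mu)<2k$, then $N_k(\mu)=0$. If $w(\mu)=2k$, then $N_k(\mu)$ is $1$ when $\mu_2,\mu_3,\dots$ are all even, and $0$ otherwise.

\textup{(b)} $N_{3r+1}(2r+1,2r+1)=0$ for $r\ge1$.

\textup{(c)} $N_{d+1}(d+1,2)=1$ for $d\ge3$, and $N_3(6)=N_3(4,1)=1$.
\end{lemma}

\begin{proof}
Write $H_k=\sum_jh_j\,h_{k-j}[h_2+h_3+\cdots]$. Recall that $h_r[h_2]$ is the sum of the Schur functions of degree $2r$ with even rows.

(a) A constituent $s_\kappa$ of the $j$-th term has $\kappa_1\ge j$ and $|\kappa|\ge2k-j$, so $w(\kappa)\ge2k$. Equality holds only for constituents of $h_jh_{k-j}[h_2]$ with $\kappa_1=j$. By Pieri's rule, the multiplicity of such a constituent is that of $s_{(\kappa_2,\kappa_3,\dots)}$ in $h_{k-j}[h_2]$. Finally, multiplication by a nonconstant term of $E$ strictly increases $w$.

For (b) and (c), let $H_k(a,b)$ be the coefficient of $s_{(a,b)}$ in $H_k$, or $0$ if $(a,b)$ is not a partition. Then
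\[
N_k(a,b)=H_k(a,b)-H_k(a-1,b)-H_k(a,b-1)+H_k(a-1,b-1).
\]

(b) Only $h_{2r+1}h_3h_{r-1}[h_2]$ and $h_{2r}h_{r+1}[h_2]$ can contribute to the first term, and they contribute $1$ and $0$. With the proof of (a), the total is $1-0-1+0$.

(c) The parts of $H_{d+1}$ of degrees $d+1$, $d+2$, $d+3$ are $h_{d+1}$, $h_dh_2$ and $h_dh_3+h_{d-1}(s_4+s_{(2,2)})$. Hence $N_{d+1}(d+1,2)=3-1-1+0$. The same expansion with $d=2$ gives $N_3(4,1)=2-1-1+1$. Counting the partitions of $6$ and $5$ into three parts gives $N_3(6)=3-2$.
\end{proof}

\subsection{Brill's equations}\label{brill}
Let $n=3$, let $\xi=(\xi_0,\xi_1,\xi_2)$ be dual variables, and let $\nabla$ be the gradient in $x$. Girard's formula is the expansion of a logarithm, so Brill's map can be written, up to a constant, as
\[
\mathfrak B_f(\xi,x)=f(x)^d\;f(\xi\times\nabla)\log f(x).
\]
This is an $SL_3$-equivariant polynomial, of degree $d+1$ in $f$, degree $d$ in $\xi$ and degree $M=d^2-d$ in $x$. It vanishes on $Ch_d(V)$, because $f(\xi\times\nabla)\log\ell=0$ for each linear factor $\ell$ of $f$.

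Put $u=\sum\xi_ix_i$ and $\Omega=\sum\partial_{\xi_i}\partial_{x_i}$. There is a unique decomposition $\mathfrak B_f=\sum_{j=0}^du^jB_j$ with $\Omega B_j=0$. The coefficients of $B_j$ either vanish identically or span a copy of $S_{(d^2-j,d,j)}V^*$ in $I_{d+1}$, with highest weight vector
\[
P_j(f)=(\Omega^j\mathfrak B_f)\bigl((0,0,1),(1,0,0)\bigr).
\]
For $n>3$, evaluate $P_j$ on $f(x_0,x_1,x_2,0,\dots,0)$.

The next lemma is the main computation of \cite{Guan}. I repeat it in the present notation, with Guan's test form.

\begin{lemma}\label{guanlemma}
If $2\le j\le d$ and $(d,j)\ne(3,3)$, then $P_j$ is primitive of type $(d+1;d,j)$.
\end{lemma}

\begin{proof}
Write $\xi\times\nabla=(D_0,D_1,D_2)$, $\sigma=\xi_0x_0$ and $v=u-\sigma$. For $f=x_0^{d-1}x_1+\epsilon x_0^{d-j}x_2^j$, the coefficient of $\epsilon$ in $\mathfrak B_f$ is
\begin{multline*}
x_0^Mx_1^d\Bigl(D_0^{d-1}D_1\bigl(x_0^{1-j}x_1^{-1}x_2^j\bigr)+D_0^{d-j}D_2^j\log(x_0^{d-1}x_1)\Bigr)\\
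=-(d-1)!\,\xi_2^{d-j}x_0^{M-j}\bigl((-\sigma)^j+j\sigma v^{j-1}+(j-1)v^j\bigr).
\end{multline*}
At $((0,0,1),(1,0,0))$, the value of $\Omega^j(\xi_2^{d-j}x_0^{M-j}\sigma^{j-i}v^i)$ is
\[
\frac{j!\,i!\,(M-i)!}{(M-j)!}\sum_{t=0}^i\binom{d-j+t}{t}=\frac{j!\,M!}{(M-j)!}\binom{d-j+i+1}{i}\Big/\binom Mi .
\]
So the coefficient of $\epsilon$ in $P_j(f)$ is a nonzero multiple of
\[
(-1)^j+j\binom d{j-1}\Big/\binom M{j-1}+(j-1)\binom{d+1}j\Big/\binom Mj .
\]
For even $j$ this is positive. For odd $j\ge3$ and $d\ge4$ it is at most $-1+j\,3^{1-j}+(j-1)(5/12)^j<0$. Since $c_0(f)=0$, the vector $P_j$ is primitive.
\end{proof}

\section{Modules that do not occur}\label{absent}

\begin{lemma}\label{small}
If $\lambda$ has at most three rows and $\lambda_3\le1$, then $m_\lambda=0$.
\end{lemma}

\begin{proof}
A vector of weight $\lambda$ depends only on the binary forms $f_0,f_1$ in $f=f_0(x_0,x_1)+x_2f_1(x_0,x_1)+\cdots$. If $f_0=\ell_1\cdots\ell_d$ is squarefree, the $f_0/\ell_i$ are a basis of the binary forms of degree $d-1$. Hence a general pair $(f_0,f_1)$ comes from a product $\prod(\ell_i+t_ix_2)$.
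\end{proof}

\begin{proposition}\label{exact}
Let $\lambda=(\lambda_1,\mu)$ with $\mu_1\le d$ and $w(\mu)\le2d+3$. Then $m_\lambda=N_{d+1}(\mu)$.
\end{proposition}

\begin{proof}
Take $k$ large. By Brion's theorem and Lemma \ref{stable}, the highest weight vectors of type $(k;\mu)$ in $I_k$ span a space of dimension $\sum_{d<i\le k}N_i(\mu)$. By Lemma \ref{values}(a), $N_i(\mu)=0$ for $i\ge d+2$. So the dimension is $N_{d+1}(\mu)$, and every vector of type $(k;\mu)$ is divisible by $c_0^{k-d-1}$. The ideal of $Ch_d(V)$ is prime and does not contain $c_0$, so this dimension equals $m_\lambda$.
\end{proof}

\begin{proposition}\label{gap}
For $d\ge3$, $m_{(d^2-3,d+1,2)}=0$.
\end{proposition}

\begin{proof}
Let $\mu=(d+1,2)$ and $H=\sum_iH_i$, and take $k$ large. In degrees at most $d+3$, and modulo $h_{d+2}$ and $h_{d+3}$, the function $h_k[1+h_1+\dots+h_d]$ equals $(1-h_{d+1})H$. Since $EH=1+h_2+\cdots$, Pieri's rule gives $\langle h_{d+1}EH,s_\mu\rangle=1$. By Brion's theorem and Lemmas \ref{stable} and \ref{values}, the vectors of type $(k;\mu)$ in $I_k$ span a space of dimension
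\[
N_{d+1}(\mu)+N_{d+2}(\mu)-1=1 .
\]
Let $Y$ be the lowering operator for the first simple root. For the corresponding $\mathfrak{sl}_2$, the vectors $c_0$ and $P_2$ have weights $d$ and $d^2-d-2>0$. Therefore
\[
J=d\,c_0\,YP_2-(d^2-d-2)\,P_2\,Yc_0\in I_{d+2}
\]
is killed by all raising operators. It has type $(d+2;\mu)$, and it is primitive by Lemma \ref{guanlemma}. If $Q\in I_{d+1}$ had type $(d+1;\mu)$, then $c_0^{k-d-1}Q$ and $c_0^{k-d-2}J$ would be linearly independent, a contradiction.
\end{proof}

\section{Construction of equations}\label{construct}

\subsection{Lifting from a hyperplane section}
Call a primitive vector a \emph{seed} if it vanishes on $Ch_d(V)\cap\{c_0=0\}$. The product of a seed and a primitive vector is a seed.

\begin{proposition}\label{lift}
If there is a seed $P$ of degree $d+1$ and weight $\lambda$, then $m_\lambda>0$.
\end{proposition}

\begin{proof}
The function $P(\ell_1\cdots\ell_d)$ vanishes whenever the coefficient of $x_0$ in some $\ell_i$ does. Hence $FH_{d+1}(P)=FH_1(c_0)\,\Psi$, where $\Psi$ lies in the highest weight space $W\subset S^d(S^dV^*)$ of weight $\lambda-(d,0,\dots,0)$. The map $FH_d$ restricts to an endomorphism of $W$.

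If this endomorphism kills some $Q\ne0$, then $c_0Q\in I_{d+1}$ is a highest weight vector of weight $\lambda$. Otherwise it is onto, so $\Psi=FH_d(Q)$ with $Q\in W$. Then $P-c_0Q\in I_{d+1}$, and it is nonzero because $P$ is primitive.
\end{proof}

\begin{lemma}\label{blocks}
\textup{(a)} There is a seed of type $(a+1;a,b)$ whenever $2\le b\le a\le d$ and $(a,b)\ne(3,3)$.

\textup{(b)} For $2\le j\le n$ and $1\le i\le d/2$ there is a primitive vector of type $(j;2i,\dots,2i)$, with $2i$ repeated $j-1$ times.

\textup{(c)} For $d\ge6$ there are primitive vectors of types $(3;6)$ and $(3;4,1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{stable}, the existence of a primitive vector of type $(k;\mu)$ does not depend on $d\ge\mu_1$.

(a) Lemma \ref{guanlemma} for forms of degree $a$ therefore gives a primitive vector $P$ of this type. Each monomial of $P$ has $a+1$ factors $c_\alpha$ with $\sum\alpha_1=a$, so some factor has $\alpha_1=0$. Thus $P$ vanishes on all multiples of $x_1$. By invariance and continuity, it vanishes on all multiples of any linear form in $x_1,\dots,x_{n-1}$. So $P$ is a seed.

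(b) Take $d=2i$. The symmetric multilinear form $(\ell_1^d,\dots,\ell_j^d)\mapsto\det(\ell_1,\dots,\ell_j)^d$, formed from the first $j$ coordinates, is a highest weight vector of this type. It is primitive because no constituent of $S^{j-1}(S^dV^*)$ has $j$ rows.

(c) This follows from Lemma \ref{values}(c).
\end{proof}

\subsection{Products of highest weight vectors}
Let $\lambda=(\lambda_1,\mu)$. Suppose there is a seed of type $(k_0;\mu^0)$ such that
\[
\mu=\mu^0+\sum_{j=2}^n2A_j\cdot(1^{j-1})
\]
with integers $A_j\ge0$. Put
\[
d'=\lfloor d/2\rfloor,\qquad U_j=A_j-\lceil A_j/d'\rceil,\qquad T=k_0+\sum_jjA_j-(d+1).
\]

\begin{lemma}\label{product}
\textup{(a)} If $T=\sum jv_j$ with integers $0\le v_j\le U_j$, then $m_\lambda>0$.

\textup{(b)} If $\lambda_1-\lambda_2\ge Cd$ with $C\ge2$, then $\sum jU_j-T\ge C-k_0-\binom{n+1}2$.
\end{lemma}

\begin{proof}
(a) Write $A_j$ as a sum of $A_j-v_j$ integers from $[1,d']$, and multiply the seed by the corresponding vectors of Lemma \ref{blocks}(b). The result is a seed of type $(d+1;\mu)$, so Proposition \ref{lift} applies.

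(b) By \eqref{order}, $2\sum jA_j=w(\mu)-w(\mu^0)\le(d-1)(d+2-C)$. Hence $\sum jA_j/d'\le d+2-C$. Now use $\sum jU_j-T=d+1-k_0-\sum j\lceil A_j/d'\rceil$.
\end{proof}

If $U_2\ge2$ and $U_3\ge1$, the sums $2v_2+3v_3$ include every integer in $[2,2U_2+3U_3-2]$. This is clear for $(U_2,U_3)=(2,1)$, and follows in general by induction.

\begin{proposition}\label{far}
Let $\lambda=(\lambda_1,a,b)$ satisfy \eqref{cond}. If $a\le d$ or $\lambda_1-a\ge25d$, then $m_\lambda>0$.
\end{proposition}

\begin{proof}
First let $a\le d$ and put $r=d+1-a$. By \eqref{order}, $b\ge2r$. Put $a_0=a-2r+2$ and $b_0=b-2r+2$. The last condition in \eqref{cond} says that $(a_0,b_0)\ne(3,3)$. Multiply a seed of type $(a_0+1;a_0,b_0)$ by the $(r-1)$-st power of a seed of type $(3;2,2)$. The product has type $(d+1;a,b)$, so Proposition \ref{lift} applies.

Now let $a>d$ and $\lambda_1-a\ge25d$, which forces $d\ge27$. All seeds used below have $k_0\le17$, so $T\le2U_2+3U_3-2$ by Lemma \ref{product}(b). A seed of type $(a_0+1;a_0,b_0)$ gives $T=a-d+A_3$.

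\emph{Case 1: $b\ge6$ and $a-b\ge8$.} Take $a_0\in\{4,5\}$ and $b_0\in\{2,3\}$ with the parities of $a$ and $b$. Then $A_2\ge3$ and $A_3\ge2$, so $U_2\ge2$, $U_3\ge1$ and $T\ge3$.

\emph{Case 2: $a-b\le7$.} Take $4\le b_0\le9$ with the parity of $b$, and $a_0=b_0+a-b$. Then $A_2=U_2=0$. The three choices of $b_0$ give consecutive positive values of $T$, so one of them has $3\mid T$.

\emph{Case 3: $b\le5$.} Take $a_0\in\{5,6\}$ with the parity of $a$.
\begin{itemize}
\item If $a-d$ is even, use a seed of type $(a_0+1;a_0,b)$. Then $T=a-d$.
\item If $a-d\ge3$ is odd, multiply that seed by a primitive vector of type $(3;6)$. Then $T=a-d-3$.
\item If $a=d+1$, then $b\ge3$ by \eqref{cond}. Multiply a seed of type $(a_0+1;a_0,b-1)$ by a primitive vector of type $(3;4,1)$. Then $T=0$.
\end{itemize}
Here $A_3=U_3=0$, and $T$ is even and nonnegative.

In every case Lemma \ref{product}(a) applies.
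\end{proof}

\section{Partitions whose first two rows are close}\label{wall}

\begin{proposition}\label{near}
For all large $d$, and all partitions $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $d(d+1)$ with $\lambda_3\ge2$ and $\lambda_1-\lambda_2\le25d$,
\[
p_\lambda(d+1,d)>p_\lambda(d,d+1).
\]
\end{proposition}

\subsection{An integral formula}
Put $N=d+1$, $b=\lambda_3$ and $g=\lambda_1-\lambda_2$. Let $(k,l)$ be either $(N,d)$ or $(d,N)$. Let $F_l(\theta,y)$ be the character of $S^k(S^l\CC^3)$ at $\mathrm{diag}(e^{\ii\theta},e^{-\ii\theta},y)$, and put $K(\theta)=\sin\theta\,\sin((g+1)\theta)$. The Weyl character formula gives
\begin{equation}\label{integral}
p_\lambda(k,l)=\frac2\pi\int_{-\pi/2}^{\pi/2}K(\theta)\,[y^b]\bigl((1-2y\cos\theta+y^2)F_l(\theta,y)\bigr)\,d\theta ,
\end{equation}
where $[y^b]$ extracts a coefficient. The integrand has period $\pi$.

I write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. The letter $\eta$ denotes positive constants, and $\|\phi\|$ is the distance from $\phi$ to $2\pi\mathbb Z$.

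\begin{lemma}\label{decay}
Let $0<\rho\le\rho_{jj'}<1$ for $0\le j\le m$ and $0\le j'\le m'$. Put $\delta=\min(1,\|\phi\|^2+m^2\|\psi\|^2+m'^2\|\psi'\|^2)$. Then
\[
\prod_{j,j'}\frac{1-\rho_{jj'}}{|1-\rho_{jj'}e^{\ii(\phi+j\psi+j'\psi')}|}\le\exp\bigl(-\eta\rho(m+1)(m'+1)\delta\bigr).
\]
\end{lemma}

\begin{proof}
Since $|1-\rho e^{\ii\omega}|^2\ge(1-\rho)^2(1+2\rho(1-\cos\omega))$, it suffices to show that the average of $1-\cos(\phi+j\psi+j'\psi')$ is $\gg\delta$. Summing the geometric series in $j$ shows that it is $\gg\min(1,m^2\|\psi\|^2)$, and likewise for $j'$. If $m\|\psi\|$ and $m'\|\psi'\|$ are both at most $\|\phi\|/4$, then every term is $\gg\|\phi\|^2$.
\end{proof}

\subsection{A short third row}
I first prove Proposition \ref{near} for $b\le\varepsilon d$, where $\varepsilon\le1/4$ is a small absolute constant. Implied constants in this subsection do not depend on $\varepsilon$.

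For a partition $\nu$ with $r$ parts, $r_j$ of which equal $j$, let $X_\nu(\theta)$ and $X'_\nu(\theta)$ be the $SL_2$-characters of
\[
S^{N-r}(S^d\CC^2)\otimes\bigotimes_jS^{r_j}(S^{d-j}\CC^2),\qquad
S^{d-r}(S^N\CC^2)\otimes\bigotimes_jS^{r_j}(S^{N-j}\CC^2).
\]
For $m\le b$ put
\[
Z_m=[y^m]F_d=\sum_{\nu\vdash m}X_\nu,\qquad \Delta_m=[y^m](F_d-F_N)=\sum_{\nu\vdash m}(X_\nu-X'_\nu).
\]
By \eqref{integral}, I must show that $\int KR\,d\theta>0$, where $R=\Delta_b-2\cos\theta\,\Delta_{b-1}+\Delta_{b-2}$.

Let $[m]=\sin m\theta/\sin\theta$. The character of $S^m(S^l\CC^2)$ is $\prod_{j=1}^m[l+j]/[j]$. Suppose first that $|\theta|\le1/(10d)$. Then $K\ge0$, and $[m]\asymp m$ for $1\le m\le2d+1$, so all $X_\nu$ are positive. Adding a part $j$ to $\nu$ multiplies $X_\nu$ by
\[
\frac{[N-r]}{[2d+1-r]}\cdot\frac{[N-j+r_j]}{[r_j+1]}\asymp\frac d{r_j+1}.
\]
Hence $\sum_{\nu\vdash m}r_jX_\nu\asymp dZ_{m-j}$ for $1\le j\le m\le b$. Taking $j=1$, and then summing over $j\ge2$, gives for small $\varepsilon$
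\begin{equation}\label{ones}
Z_{m-1}\ll\frac bdZ_m,\qquad \sum_{\nu\vdash b}(b-r_1)X_\nu\ll\sum_{j\ge2}jdZ_{b-j}\ll\frac{b^2}dZ_b .
\end{equation}

Next,
\[
\frac{X'_\nu}{X_\nu}=\frac{[N-r]}{[N]}\prod_j\frac{[N-j+r_j]}{[N-j]} .
\]
The function $x\mapsto\log[N+x]$ has second derivative $-\beta$ at $0$, where $\beta=\theta^2/\sin^2N\theta$ lies between $N^{-2}$ and $2N^{-2}$. Its third derivative is $O(d^{-3})$ on $[-b,b]$. Now $\log(X'_\nu/X_\nu)$ is a sum of increments of this function over subintervals of $[-b,b]$ of total length $2r\le2b$. The linear terms cancel, and therefore
\begin{equation}\label{ratio}
1-\frac{X'_\nu}{X_\nu}=\frac\beta2\Bigl(r^2+\sum_jr_j^2-2|\nu|\Bigr)+O(b^3/d^3).
\end{equation}
For $\nu\vdash b$ one has $r^2+\sum r_j^2\ge2r_1^2\ge2b^2-4b(b-r_1)$. So \eqref{ones} and \eqref{ratio} give
\[
\Delta_b\ge\bigl(\beta b(b-1)-O(b^3/d^3)\bigr)Z_b,\qquad |\Delta_{b-1}|+|\Delta_{b-2}|\ll(b^3/d^3)Z_b .
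\]
Since $b\ge2$, I can fix $\varepsilon$ so that $R\ge Z_b/N^2$ on $|\theta|\le1/(10d)$. The weights of $Z_b$ are at most $d^2+d$, so $Z_b(\theta)\ge Z_b(0)/2$ for $|\theta|\le1/(2d^2)$. Also $K\gg\theta^2$ there. Thus the interval $|\theta|\le1/(10d)$ contributes $\gg d^{-8}Z_b(0)$ to the integral.

Now let $1/(10d)\le|\theta|\le\pi/2$. The first factor of $X_\nu$ or $X'_\nu$ is the coefficient of $t^m$ in $\prod_{j=0}^l(1-te^{\ii(l-2j)\theta})^{-1}$, for some $m$ with $d/2\le m\le N$. Apply Cauchy's estimate on the circle of radius $\rho=m/(m+l)$. Since $\rho^{-m}(1-\rho)^{-l}\le(m+l+1)\binom{m+l}m$, Lemma \ref{decay} shows that this factor is $\ll e^{-\eta d}$ times its value at $\theta=0$. The other factors are bounded by their values at $0$. By \eqref{ones} and \eqref{ratio} at $\theta=0$, it follows that $|R|\ll e^{-\eta d}Z_b(0)$. So the integral is positive for large $d$.

\subsection{A long third row}
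Now let $b\ge\varepsilon d$. I use a local limit argument with tilted geometric distributions, as is done in \cite{MPP} for Gaussian binomial coefficients. Suppose there are counterexamples with $d\to\infty$. I pass to subsequences whenever a limit is needed.

Choose $0<t<1$ and $0<y\le1$ so that the numbers $u_j=ty^j/(1-ty^j)$ satisfy
\begin{equation}\label{saddle}
\sum_{j=0}^N(N-j)u_j=N,\qquad\sum_{j=0}^Nj(N-j)u_j=b .
\end{equation}
This is possible: the first equation determines $t$ continuously from $y$, and the second sum then runs from $0$ at $y=0$ to $dN/3\ge b$ at $y=1$.

Put $L=\min(d,1/(1-y))$. The first equation gives $u_0\le1$, hence $u_j\asymp ty^j$ and $t\asymp1/L$. If $y\le1/2$, the second gives $b\ll dy$. So $y\gg1$ in all cases. Consequently
\begin{equation}\label{moments}
ty^j\gg1/L\quad(j\le\lceil L/4\rceil),\qquad \sum_{j=0}^Nu_j(1+j/L)^3\ll1 .
\end{equation}

Let $\alpha$ run over the triples of nonnegative integers with sum $l$. Put $\omega_\alpha=\phi+(\alpha_1-\alpha_2)\theta+\alpha_3\psi$, and
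\[
G_l=\prod_\alpha(1-ty^{\alpha_3})^{-1},\qquad
\Phi_l=e^{-\ii(k\phi+b\psi)}\prod_\alpha\frac{1-ty^{\alpha_3}}{1-ty^{\alpha_3}e^{\ii\omega_\alpha}} .
\]
By \eqref{integral} and Cauchy's formula,
\begin{equation}\label{triple}
p_\lambda(k,l)=\frac{G_l}{2\pi^3t^ky^b}\iiint\Phi_l\,W\,d\phi\,d\theta\,d\psi,
\end{equation}
over $|\phi|,|\psi|\le\pi$ and $|\theta|\le\pi/2$, where
\[
W=K(\theta)(1-ye^{\ii(\psi+\theta)})(1-ye^{\ii(\psi-\theta)}).
\]

Use the coordinates $s=\sqrt d\,(\phi,d\theta,L\psi)$. Since $\omega_\alpha=(\phi+l\theta)-2\theta\alpha_2+(\psi-\theta)\alpha_3$, Lemma \ref{decay} applies to the factors with $\alpha_2\le d/2$ and $\alpha_3\le\lceil L/4\rceil$. The other factors have modulus at most $1$. As $L\le d$ and $|s|\ll d^{3/2}$, this gives
\begin{equation}\label{dominate}
|\Phi_l|\le\exp\bigl(-\eta\min(d,|s|^2)\bigr)\ll\exp(-\eta'|s|^{2/3}).
\end{equation}

The logarithm of the factor of $\Phi_l$ indexed by $\alpha$ is
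\[
\ii u_{\alpha_3}\omega_\alpha-\tfrac12u_{\alpha_3}(1+u_{\alpha_3})\omega_\alpha^2+O(u_{\alpha_3}|\omega_\alpha|^3).
\]
There are $l+1-j$ triples with $\alpha_3=j$. By \eqref{saddle} and \eqref{moments}, the linear part of $\log\Phi_l$ is zero for $l=d$ and $O(|s|d^{-1/2})$ for $l=N$. The two quadratic parts are $O(|s|^2)$ and differ by $O(|s|^2/d)$. The remainder is $O(|s|^3d^{-1/2})$. So $\Phi_d$ and $\Phi_N$ converge pointwise to the same function $e^{-Q(s)/2}$, and the quadratic form $Q$ is positive definite by \eqref{dominate}.

I claim that the ratio of the two integrals in \eqref{triple} tends to $1$. By dominated convergence, it suffices to rescale $W$ so that it is bounded by a fixed polynomial in $|s|$ and tends to a limit whose integral against $e^{-Q/2}$ is nonzero. Let $\tau=\lim d^{3/2}(1-y)$. Since $g\le25d$, the function $d^3K/(g+1)$ is bounded by $s_2^2$ and tends to $s_2^2$.

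\emph{Case $\tau=\infty$.} For fixed $s$, both $\theta$ and $\psi$ are $o(1-y)$. Hence $d^3W/((g+1)(1-y)^2)\to s_2^2$.

\emph{Case $0<\tau<\infty$.} Here $L=d$ and
\[
d^6W/(g+1)\to s_2^2\bigl((\tau-\ii s_3)^2+s_2^2\bigr).
\]
Also $u_0\to0$ and $u_j/u_0\to1$ uniformly. So $Q(s)$ is the mean of $(s_1+s_2(\zeta_1-\zeta_2)+s_3\zeta_3)^2$ over the triangle $\zeta_j\ge0$, $\sum\zeta_j=1$. On this triangle $\zeta_1-\zeta_2$ and $\zeta_3$ are uncorrelated, with variances $1/6$ and $1/18$. For the probability measure proportional to $e^{-Q/2}$, the variables $s_2$ and $s_3$ are therefore independent with variances $6$ and $18$. The mean of the limit is $6(\tau^2-18)+108=6\tau^2>0$.

\emph{Case $\tau=0$.} Now $u_j/u_0=1+o(d^{-1/2})$, so $b=b_*+o(d^{3/2})$, where $b_*=dN/3$. Thus every weight of $S_\lambda\CC^3$ is within $o(d^{3/2})$ of $(b_*,b_*,b_*)$. Redefine $t$, $y$ and $\Phi_l$ using $b_*$ in place of $b$. Then $y=1$, and the estimates above still hold. By the Weyl integration formula, \eqref{triple} holds with $W$ replaced by a constant multiple of
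\[
e^{\ii b_*\psi}\,\overline{\chi_\lambda(z)}\prod_{i<j}|z_i-z_j|^2,\qquad z=(e^{\ii\theta},e^{-\ii\theta},e^{\ii\psi}),
\]
where $\chi_\lambda$ is the character of $S_\lambda\CC^3$. After multiplication by $d^9/\dim S_\lambda\CC^3$, this tends to $4s_2^2(s_2^2-s_3^2)^2$.

In each case the polynomial bound follows from $|1-e^{\ii\omega}|\le|\omega|$. This proves the claim, and so
\[
\frac{p_\lambda(d,d+1)}{p_\lambda(d+1,d)}\sim\frac{tG_N}{G_d}=u_0\prod_{j=1}^N(1+u_j)\le u_0e^{S-u_0},\qquad S=\sum_{j=0}^Nu_j .
\]
The $u_j$ are nonincreasing, so Chebyshev's sum inequality and \eqref{saddle} give $S\le2$. If $u_0\to0$, the ratio tends to $0$. Otherwise $u_0\to u_*>0$, and $L$ is bounded. Then $S=1+N^{-1}\sum ju_j\to1$. Moreover $u_1\gg1$, so $u_*<1$. The upper limit of the ratio is at most $u_*e^{1-u_*}<1$. Both outcomes contradict the choice of the sequence, and Proposition \ref{near} is proved.\qed

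\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{rows}]
(a) By \eqref{order}, $\lambda=(\lambda_1,\mu)$ has $w(\mu)\le2d+2$. Either $\mu=(d+1)$, and Lemma \ref{small} applies, or $\mu_1\le d$. In the second case use Proposition \ref{exact} and Lemma \ref{values}(a).

(b) In each class of $(\mathbb Z/2)^{n-1}$ choose a partition $\nu$ with $n-1$ distinct parts, all at least $2$. The series $\sum_kEH_k=\sum_kh_k[h_2+h_3+\cdots]$ contains $h_{\nu_1}\cdots h_{\nu_{n-1}}$, and hence $s_\nu$. So $N_k(\nu)>0$ for some $k$, and $k\ge2$ because $E$ and $EH_1=1-E$ involve only one-column shapes.

The hypothesis forces $d>C$. For large $C$ there is thus a primitive vector of type $(k;\nu)$. Multiplying by a seed of type $(3;2,2)$ gives, in each parity class, a seed whose type is bounded in terms of $n$. Use the one in the class of $\mu$. Then
\[
2A_j=\lambda_j-\lambda_{j+1}+O_n(1),\qquad 2T=w(\mu)-2d+O_n(1).
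\]
For large $C$, all $U_j$ are at least $n$, and $2\le T\le\sum jU_j-2$ by \eqref{order} and Lemma \ref{product}(b). The sums $2v_2+3v_3$ cover $[2,2U_2+3U_3-2]$, which contains at least $n$ integers. Hence the sums $\sum jv_j$ cover $[2,\sum jU_j-2]$, and Lemma \ref{product}(a) applies.

Finally, the number of partitions is $\asymp d^{2n-2}$, and $O(d^{2n-3})$ of them violate the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first three conditions in \eqref{cond} are necessary by Lemma \ref{small}, Theorem \ref{rows}(a) and Proposition \ref{gap}. For the fourth, let $d=3r$ and $\mu=(2r+1,2r+1)$. Then $\mu_1\le d$ and $w(\mu)=2d+3$, so $m_\lambda=0$ by Proposition \ref{exact} and Lemma \ref{values}(b).

Proposition \ref{far} gives sufficiency for every $d$ when $\lambda_2\le d$ or $\lambda_1-\lambda_2\ge25d$. For large $d$, the remaining partitions occur by Proposition \ref{near} and \eqref{count}.
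\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
(a) By Theorem \ref{rows}(a), $I_{d+1}$ contains only one copy of this module, so it is generated by $P_2$. Its zero set $Z\subset S^dV$ is closed and $GL(V)$-stable.

Suppose a nonzero $f\in Z$ has an irreducible factor $g$ of degree at least $2$, with multiplicity $s$. At a general point of the hypersurface $g=0$, the hypersurface is smooth, its second fundamental form is nonzero, and $f/g^s$ does not vanish. Choose coordinates in which this point is $(1,0,\dots,0)$ and
\[
g(1,t^2x_1,tx_2,0,\dots,0)=t^2(x_1+x_2^2)+O(t^3).
\]
Letting $t\to0$ in $t^{-2s}f(x_0,t^2x_1,tx_2,0,\dots,0)$ shows that $Z$ contains
\[
f_s=x_0^{d-2s}(x_0x_1+x_2^2)^s .
\]
So $B_2$ vanishes at $f_s$. By Lemma \ref{small}, $B_0$ and $B_1$ vanish identically. Hence $u^3$ divides $\mathfrak B_{f_s}$.

Now take $\xi=(0,0,1)$. Then $u=x_2$ and $f_s(\xi\times\nabla)=\pm\partial_{x_0}^s\partial_{x_1}^{d-s}$, while
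\[
\log f_s=(d-s)\log x_0+s\log x_1+\frac{s\,x_2^2}{x_0x_1}+O(x_2^4).
\]
So the coefficient of $x_2^2$ in $\mathfrak B_{f_s}$ is nonzero, a contradiction.

(b) Let $\mathcal M\subset I_{d+1}$ be a submodule that defines $Ch_d(V)$ as a scheme. On the chart $c_0=1$ it generates the ideal of $Ch_d(V)$ in $\CC[c_\alpha:\alpha\ne0]$, and this ring is a polynomial representation of $GL_{n-1}$. An extremal module of weight $(\lambda_1,\mu)$ gives a copy of $S_\mu\CC^{n-1}$ in that ideal. By the branching rule and the Littlewood--Richardson rule, $\mathcal M$ has a constituent $(\lambda_1',\mu')$ with $\mu'\subseteq\mu$. Theorem \ref{rows}(a) gives $w(\mu')\ge2d+2=w(\mu)$, so $\mu'=\mu$. Since the multiplicity is one, $\mathcal M$ contains the extremal module.

The partition $(d^2-3,d-1,4)$ is extremal for $d\ge5$, and $(d^2-3,d-1,2,2)$ is extremal for $d\ge3$ and $n\ge4$. Neither appears in \eqref{guan}.
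\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C. Bowman and R. Paget, \emph{The partition algebra and the plethysm coefficients I: stability and Foulkes' conjecture}, arXiv:1809.08128.

\bibitem{Briand} E. Briand, \emph{Covariants vanishing on totally decomposable forms}, in: Liaison, Schottky problem and invariant theory, Progr. Math. 280, Birkh\"auser, 2010.

\bibitem{Brion} M. Brion, \emph{Stable properties of plethysm: on two conjectures of Foulkes}, Manuscripta Math. 80 (1993), 347--371.

\bibitem{DP} M. Domokos and A. Pusk\'as, \emph{Multisymmetric polynomials in dimension three}, arXiv:0912.1582.

\bibitem{DIP} J. D\"orfler, C. Ikenmeyer and G. Panova, \emph{On geometric complexity theory: multiplicity obstructions are stronger than occurrence obstructions}, arXiv:1901.04576.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

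\bibitem{Guan} Y. Guan, \emph{Brill's equations as a $GL(V)$-module}, arXiv:1508.02293.

\bibitem{Guan2} Y. Guan, \emph{Equations for secant varieties of Chow varieties}, arXiv:1602.04275.

\bibitem{Manivel} L. Manivel, \emph{Gaussian maps and plethysm}, in: Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998.

\bibitem{MPP} S. Melczer, G. Panova and R. Pemantle, \emph{Counting partitions inside a rectangle}, SIAM J. Discrete Math. 34 (2020).

\bibitem{MN} J. M\"uller and M. Neunh\"offer, \emph{Some computations regarding Foulkes' conjecture}, Experiment. Math. 14 (2005).

\bibitem{OAI} OpenAI, \emph{Quadratic stabilization of the canonical Foulkes--Howe map}, preprint, 2026, github.com/openai/math.

\bibitem{RSW} C. Raicu, S. V Sam and J. Weyman, \emph{On some modules supported in the Chow variety}, arXiv:2108.10910.

\end{thebibliography}
\end{document}
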